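\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}%
 \fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
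\newcommand{\Nm}{\operatorname{N}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Large Sha over fields of subpolynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an elliptic curve with complex multiplication over a number field, an
integer $r$ and $\varepsilon>0$. We prove that, for infinitely many squarefree
$n$, its Tate-Shafarevich group contains $(\Z/n\Z)^r$ over an extension of
degree at most $n^\varepsilon$. Under Schinzel's hypothesis, $n$ can be taken
to be prime.
\end{abstract}

\maketitle

\section{Introduction}

For an abelian variety $A$ over a global field $k$, the Tate-Shafarevich group
\[ \Sha(A/k)=\ker\Big(\HH^1(k,A)\to\prod_v\HH^1(k_v,A)\Big) \]
classifies the torsors under $A$ that have points over every completion. One
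expects every integer to be the order of such a torsor under some elliptic
curve over $\Q$. However, it is not even known that infinitely many primes
occur in this way (see \cite[Section 1]{BC}). It is therefore natural to ask
how far the ground field must be extended before elements of a given order
appear.

Over $\Q$, work beginning with Cassels \cite{Cassels} shows that the
$p$-torsion is unbounded for $p\le 7$ and $p=13$ (see \cite{Matsuno} and the
references there). Kloosterman \cite{Kloosterman} treated every prime $p$ over
fields of degree polynomial in $p$. Clark and Sharif \cite{ClSh} showed that
extensions of degree $p$ suffice for any fixed elliptic curve, and Creutz
\cite{Creutz} obtained degree $O(p)$ for any fixed principally polarized
abelian variety. Ouyang and Xie \cite{OX} later handled arbitrary abelian
varieties and cyclic extensions of degree $p$. One can also stay over $\Q$ and
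let the dimension grow with $p$, as Flynn and Shnidman do \cite{FS}. Smith
\cite{Smith} finds elements of arbitrarily large $2$-power order in quadratic
twist families, so we concentrate on squarefree orders.

The classes in \cite{ClSh,Creutz} lie in the \emph{potential} $\Sha$: they are
torsors over $k$ which become locally solvable over an extension $L$. Such
torsors give new elements of order $p$ only when $p$ divides $[L:k]$, so this
method cannot go below linear degree. We show that the full group behaves very
differently.

\begin{Theorem}\label{squarefree}
Let $E$ be an elliptic curve over a number field $k$, with complex
multiplication over $\bar k$. Let $r\ge1$ and $\varepsilon>0$. There are
infinitely many squarefree integers $n$ for which some extension $L/k$
satisfies
\[ [L:k]\le n^{\varepsilon}\qquad\text{and}\qquad
   (\Z/n\Z)^r\subset\Sha(E/L)\,. \]
\end{Theorem}

Schinzel's hypothesis H asserts that finitely many irreducible polynomials in
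$\Z[x]$ with positive leading coefficients, whose product has no fixed prime
divisor, are simultaneously prime infinitely often.

\begin{Theorem}\label{primes}
If hypothesis H holds, then the integers $n$ in theorem \ref{squarefree} can
be taken to be prime.
\end{Theorem}

Both follow from an unconditional result. It turns the prime factors of the
number of points modulo $\ell$ into orders of elements of $\Sha$, over a field
of degree polynomial in $\ell$. The essential feature is that the exponent
does not depend on the dimension. All newforms in this paper have weight $2$
and trivial character.

\begin{Theorem}\label{modular}
Let $A/\Q$ be a product of abelian varieties attached to newforms of level
$N$, where $N$ is not a square. Let $A'$ be an abelian variety over a number
field $k$ such that $A$ is geometrically isogenous to a power of $A'$. There
is a constant $c$ such that for every prime $\ell>c$ there is a positive
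integer $e\le c\ell^{21}$ with the following property. Let $n$ be the product
of the primes $p>c\log\ell$ which divide $\#A(\F_{\ell^2})$ but not $e$. Then
for every $r\ge1$ there is an extension $L/k$, of degree prime to $n$, with
\[ [L:k]\le c\,e^r\qquad\text{and}\qquad(\Z/n\Z)^r\subset\Sha(A'/L)\,. \]
\end{Theorem}

A prime $p$ dividing $\#A(\F_{\ell^2})$ satisfies Ribet's level raising
condition at $\ell$. This gives a congruence modulo $p$ between $A$ and the
Jacobian of a Shimura curve $X$ of genus $O(\ell)$, and hence a family of
torsors under $A$ parametrized by $X$. Specializing the family at suitable
points of small degree gives locally solvable torsors. These two steps follow
known ideas. Bertolini and Darmon \cite{BD} build cohomology classes from
level raising and Heegner points on Shimura curves, and Jetchev and Stein
\cite{JS} use level raising to study Mazur's notion of visibility. Bilu and
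Gillibert \cite{BG} specialize unramified covers of curves to obtain large
class groups.

The difficulty is to show that the specialized torsors are nontrivial, since
we have no control over the Mordell-Weil rank over the fields that arise. We
show instead that their Cassels-Tate pairings are nonzero. A reciprocity law
(proposition \ref{reciprocity}) reduces this to the corresponding statement
over the function field of $X$ modulo a small prime. There $A$ is constant,
and its Tate-Shafarevich group can be read off from Tate modules, as in the
work of Milne \cite{MilneConstant} and of Biswas and Creutz \cite{BC}.

\begin{Remark}
The question over $\Q$ remains open, and our integers $n$ are of a special
shape. We have not been able to remove the hypothesis from theorem
\ref{primes}. It is used only to find a large prime factor of
$\#A(\F_\ell)$.
\end{Remark}

\section{The Cassels-Tate pairing in families}

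\subsection{Brauer classes}
Let $\cA$ be an abelian scheme over $S$ and $\pi:T\to S$ a torsor with class
$a\in\HH^1(S,\cA)$. Our torsors are all pulled back from torsors of finite
order over regular schemes, so they are smooth and proper schemes over $S$.
Write $\Br$ for $\HH^2(-,\G_m)$. The Leray spectral sequence gives an exact
sequence
\begin{equation}\label{Leray}
\Br(S)\to\Br_1(T)\to\HH^1(S,R^1\pi_*\G_m)\to\HH^3(S,\G_m)\,,
\end{equation}
where $\Br_1(T)$ is the kernel of $\Br(T)\to\HH^0(S,R^2\pi_*\G_m)$. We have
$\Pic^0_{T/S}=\cA^\vee$. We say that $\beta\in\Br_1(T)$ \emph{represents}
$b\in\HH^1(S,\cA^\vee)$ if the two have the same image in the third term of
(\ref{Leray}). This relation is preserved by base change.

Over a global field $\kappa$ one has $\HH^3(\kappa,\G_m)=0$. The Cassels-Tate
pairing of $a\in\Sha(A/\kappa)$ and $b\in\Sha(A^\vee/\kappa)$ is given, up to
a sign which we ignore, by Manin's formula
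\begin{equation}\label{CT}
\langle a,b\rangle_\kappa=\sum_w\inv_w\beta(P_w)\,,
\end{equation}
where $\beta$ represents $b$ and the $P_w\in T(\kappa_w)$ are arbitrary. The
pairing is bilinear and functorial in $A$, and restriction is adjoint to
corestriction. Away from the characteristic, its kernels are the maximal
divisible subgroups (see \cite[Section I.6]{ADT} and \cite{PS}). By
(\ref{CT}), restricting both classes to a finite extension multiplies the
pairing by the degree.

We often use that $\HH^1(S,\cA)=0$ when $S$ is henselian local with finite
residue field. This follows from Lang's theorem and Hensel's lemma.

\begin{Lemma}\label{exists}
Let $C$ be a smooth projective geometrically connected curve over a number
field $k$, let $o\in C(k)$ and $S=C\smallsetminus\{o\}$. Then every
$b\in\HH^1(S,\cA^\vee)$ of odd order is represented by some
$\beta\in\Br_1(T)$ of odd order.
\end{Lemma}

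\begin{proof}
Let $p$ be odd. The group $\HH^3(S,\G_m)[p^\infty]$ is a quotient of
$\HH^3(S,\mu_{p^\infty})$. Since $S$ is affine and $k$ has $p$-cohomological
dimension $2$, the latter is $\HH^2(k,J_C[p^\infty])=\HH^2(k,J_C)[p^\infty]$,
where $J_C$ is the Jacobian. This vanishes, because $\HH^2(k,J_C)$ is the sum
of the corresponding groups at the real places \cite[I.6.24, I.6.26]{ADT}.
Now apply (\ref{Leray}) and take the odd part of a representative.
\end{proof}

\subsection{A reciprocity law}
Let $k_w$ be a finite extension of $\Q_v$ with ring of integers $\cO_w$, and
let $\cA/\cO_w$ be an abelian scheme. Let $\cC/\cO_w$ be a normal projective
model of a smooth geometrically connected curve $C$. Let $T\to\cC$ be a torsor
under $\cA$ with class $a$, and let $b\in\HH^1(\cC,\cA^\vee)$. For each
component $\Gamma$ of the special fibre, $a$ and $b$ restrict to locally
trivial classes over the function field $\kappa(\Gamma)$. We obtain a
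homomorphism
\[ \Theta_w:k_w(C)^\times\to\Q/\Z\,,\qquad
   \Theta_w(z)=\sum_\Gamma\ord_\Gamma(z)\,\langle a,b\rangle_{\kappa(\Gamma)}\,. \]
If we make a finite extension of $k_w$ and normalize the model, then
$\Theta_w(z)$ is multiplied by the degree of the extension. This follows from
the identity $\sum e_if_i=\deg$ for the valuations above each $\ord_\Gamma$.

Let $o\in C(k_w)$ and $U=C\smallsetminus\{o\}$, and suppose that
$\beta\in\Br_1(T_U)$ represents $b$. At a closed point $x\in U$ the classes
$a_x$ and $b_x$ vanish. Hence $T_x$ has a point $P$ over the residue field of
$x$, and $\beta$ is constant on $T_x$. So $\lambda(x)=\inv\beta(P)\in\Q/\Z$
does not depend on $P$.

\begin{Proposition}\label{reciprocity}
Let $z\in k_w(C)^\times$ satisfy $z(o)=1$. Modulo $v$-primary torsion,
\[ \sum_{x\in U}\ord_x(z)\,\lambda(x)=-\Theta_w(z)\,. \]
\end{Proposition}

\begin{proof}
We replace $b$ and all Brauer classes by their prime-to-$v$ parts. For a
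closed point $y\in\cC$, let $R_y$ be the henselized local ring, with fraction
field $K_y$. Choose a section $\sigma_y$ of $T$ over $R_y$ and set
\[ \xi_y=(z)\cup\sigma_y^*\beta\in\HH^3(K_y,\mu_m^{\otimes2})\,, \]
with $m$ prime to $v$ and sufficiently divisible. The residue field at a
height one prime $\fq$ of $R_y$ is a henselian discretely valued field with
finite residue field, and the residue $\partial_\fq\xi_y$ lies in its Brauer
group. Since residue maps form a complex \cite[Proposition 1.7]{Kato},
\begin{equation}\label{Kato}
\sum_\fq\inv\partial_\fq\xi_y=0\,.
\end{equation}
We add these relations over all $y$.

The horizontal primes $\fq$, as $y$ varies, correspond bijectively to the
closed points of $C$. A point $x\in U$ contributes $\ord_x(z)\lambda(x)$. The
point $o$ contributes $0$, because $z$ is an $m$-th power in the henselization
there.

Now fix $\Gamma$. Let $R_\Gamma$ be the henselized local ring at its generic
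point, with fraction field $K_\Gamma$. As
$\HH^3(R_\Gamma,\G_m)=\HH^3(\kappa(\Gamma),\G_m)=0$, some
$\beta_\Gamma\in\Br_1(T_{R_\Gamma})$ represents $b$. By (\ref{Leray}), over
$K_\Gamma$ we have $\beta=\beta_\Gamma+\pi^*\gamma$ with
$\gamma\in\Br(K_\Gamma)$. The primes $\fq$ above $\Gamma$, as $y$ varies,
correspond bijectively to the places of $\kappa(\Gamma)$. Their residue fields
are the henselizations of $\kappa(\Gamma)$ at these places. For such $\fq$,
\[ \partial_\fq\xi_y=\ord_\Gamma(z)\,\bar\beta_\Gamma(\bar\sigma_y)
   +\partial_\Gamma\big((z)\cup\gamma\big)\,, \]
where bars denote reduction modulo $\fq$. The last term comes from a single
element of $\Br\kappa(\Gamma)$, so its invariants add up to $0$. By
(\ref{CT}), the invariants of the first term add up to
$\ord_\Gamma(z)\langle a,b\rangle_{\kappa(\Gamma)}$.
\end{proof}

\subsection{Specialization}
Let $\Sigma$ be a finite set of primes and $\Z_\Sigma$ the ring of
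$\Sigma$-integers. Let $\cA/\Z_\Sigma$ be an abelian scheme with generic fibre
$A$. Let $\cX/\Z_\Sigma$ be a smooth projective curve with geometrically
connected fibres of genus $g\ge2$. We write $X_v$ for its fibre at a prime $v$
and $\F_v(X)$ for the function field of $X_v$.

\begin{Theorem}\label{specialization}
Let $a\in\HH^1(\cX,\cA)$ and $b\in\HH^1(\cX,\cA^\vee)$ have odd order. Let $B$
be an integer and $P$ a set of $t\ge1$ primes, all larger than $t$. Suppose
that for each $p\in P$ there are a prime $v_p\le B$ outside $\Sigma\cup\{p\}$
and a map $\alpha_p:X_{v_p}\to X_{v_p}$, equal to the identity or to
Frobenius, such that
\[ \langle a,\alpha_p^*b\rangle_{\F_{v_p}(X)}
   \quad\text{has order divisible by $p$.} \]
Then there are a number field $k_0$ and an integer $d\ge1$, with
\[ [k_0:\Q],\ d\ \ll\ t^3Bg^2\log(Bg) \]
for an absolute implied constant, such that the following holds. For every
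finite extension $k'/k_0$ there are an extension $L/k_0$ of degree $d$,
linearly disjoint from $k'$, and an element of $\Sha(A/L)$ with trivial
corestriction to $k_0$, whose order is divisible by every $p\in P$ not
dividing $[k_0:\Q]$.
\end{Theorem}

To treat the primes in $P$ simultaneously we use the following observation.

\begin{Lemma}\label{box}
Consider $t$ functions from a finite box $\{0,\dots,t\}^I$ to abelian groups.
Suppose that each is injective in some coordinate whenever the other
coordinates are fixed. Then there is a point at which none of them vanishes.
\end{Lemma}

\begin{proof}
Each function vanishes on a proportion at most $1/(t+1)$ of the box.
\end{proof}

\begin{proof}[Proof of theorem \ref{specialization}]
Pull $a$ back to $\cX\times\cX$ by the first projection and $b$ by the second.
Let $V=\{v_p:p\in P\}$.

\smallskip
\emph{Step 1: a curve.} For $v\in V$ let $\Delta_v,\Gamma_v\subset X_v\times
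X_v$ be the diagonal and the graph of Frobenius. The tricanonical bundle
$\cL_0$ is very ample on each fibre of $\cX$. So the sections $s\boxtimes
s'-s'\boxtimes s$ generate $(\cL_0\boxtimes\cL_0)(-\Delta_v)$. Pulling back by
Frobenius on the first factor shows that
$(\cL_0^v\boxtimes\cL_0)(-\Gamma_v)$ is globally generated. Put
$\cL=\cL_0^{B+1}\boxtimes\cL_0^2$. Then $\cL$ is very ample, and
$\cL(-\Delta_v)$, $\cL(-\Gamma_v)$ and $\cL(-\Delta_v-\Gamma_v)$ are globally
generated. Positive powers of $\cL$ have no higher cohomology on the fibres,
so their sections modulo $v$ lift to $\Z_\Sigma$. The self-intersection number
of $\cL$ on a fibre is $\mu=144(B+1)(g-1)^2$.

A vector space is not the union of two proper subspaces. Hence for each $v\in
V$ some section of $\cL$ modulo $v$ vanishes to order exactly $1$ along both
$\Delta_v$ and $\Gamma_v$. The simultaneous lifts of these sections are
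Zariski dense in the space of all sections over $\Q$. By Bertini's theorem one
lift $s$ defines a smooth geometrically connected curve $C/\Q$. By adjunction
its genus $g_C$ is at most $\mu+1$. For $v\in V$ we define $\Theta_v$ using
the normalization of $\{s=0\}$ over $\Z_v$. The curves $\Delta_v$ and
$\Gamma_v$ give components of its special fibre along which $v$ is a
uniformizer.

\smallskip
\emph{Step 2: a function.} Fix $p\in P$, put $v=v_p$, and let $\Gamma$ be the
graph of $\alpha_p$. The divisor of $s$ modulo $v$ has at most $\mu$ geometric
components. Take $j\ll\log\mu$ with $v^j>\mu$, so that no vector space over
$\F_{v^j}$ is a union of $\mu$ proper subspaces. Over $\F_{v^j}$ we can then
find a section of $\cL$ which vanishes identically on $\Gamma$ and on no other
component, and a section which vanishes identically on no component. Take
their norms to $\F_v$ and lift them to sections $s_1,s_2$ of $\cL^j$. One of
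the functions $s_1/s_2$ and $s_1/s_2+v$ has order exactly $1$ along $\Gamma$,
and both have order $0$ along the other components. Call this function
$z_p\in\Q(C)^\times$. It has degree at most $j\mu$, and
\[ \Theta_{v_p}(z_p)=\langle a,\alpha_p^*b\rangle_{\F_{v_p}(X)}\,. \]

As $p>t$, lemma \ref{box} gives exponents $0\le i_p\le t$ such that, for
$z=\prod z_p^{i_p}$, the $p$-primary part of $\Theta_{v_p}(z)$ is nonzero for
every $p\in P$. If $z$ is constant, we multiply it by $1+Qz'$, where $z'$ is a
nonconstant function of degree at most $g_C+1$ and $Q$ is a high power of
$\prod_{v\in V}v$. This does not change the $\Theta_v(z)$. Thus $z$ is
nonconstant and $\deg z\ll t^2\mu\log\mu$.

Let $k_0$ be the residue field of a closed point at which $z=1$. We now work
over $k_0$, writing $k_w$ for its completions and $o\in C(k_0)$ for this
point. Let $U=C\smallsetminus\{o\}$. Subtract from $a$ and $b$ their values at
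$o$, so that $a_o=b_o=0$. The subtracted classes are trivial over $\cO_w$ for
every finite $w$ not above $\Sigma$. Therefore
\begin{equation}\label{sumTheta}
\sum_{w\mid v}\Theta_w(z)=[k_0:\Q]\,\Theta_v(z)\qquad(v\in V)\,.
\end{equation}
Let $T$ be the torsor with class $a$. By lemma \ref{exists}, choose
$\beta\in\Br_1(T_U)$ of odd order representing $b$.

\smallskip
\emph{Step 3: a linear system.} By Riemann-Roch there is a nonzero $h_0\in
k_0[U]$, of degree at most $\deg z+g_C$, with $zh_0\in k_0[U]$. It is
nonconstant because $z$ has a pole on $U$. Put $d=t\deg h_0$. Let $\cH$ be the
affine space of regular functions $h$ on $U$ such that $h/h_0^t$ takes the
value $1$ at $o$. These functions have degree $d$, and they include
$h_0^tz^i$ for $0\le i\le t$. The space $\cH$ is stable under adding
constants, so its general member has simple zeros.

Fix coordinates on $\cH$. Choose a finite set $S$ of finite places of $k_0$,
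containing those above $\Sigma\cup V$, which is large enough that outside $S$
the following hold: $C$ has a smooth model, $\beta$ extends to the torsor over
the complement of the section $o$, and every $w$-integral $h\in\cH$ has all
its zeros away from that section modulo $w$.

Suppose that $h\in\cH(k_w)$ has simple zeros $x$, and that $a_x=b_x=0$ at each
of them. The second condition is automatic if $w$ is not above $\Sigma$.
Define $\lambda_w(h)=\sum_x\inv\beta(P_x)$, where $P_x$ is any point of $T_x$
over the residue field of $x$. By the implicit function theorem these
conditions on $h$ are open, and $\lambda_w$ is locally constant. If $w\notin
S$ and $h$ is $w$-integral, then $\lambda_w(h)=0$.

\smallskip
\emph{Step 4: local choices.} For each $w\in S$ we choose $h_w\in\cH(k_w)$
with simple zeros.

If $w$ is above $\Sigma$, take $h_w=h_0^t+u$ with $u\in k_w$ very large. Its
zeros are close to $o$, and they lie in finitely many extensions of $k_w$,
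independent of $u$. Since $a_o=b_o=0$, both classes vanish at these zeros.

If $w$ is above $v\in V$, choose for each $0\le i\le t$ a function $h_{w,i}$
with simple zeros, so close to $h_0^tz^i$ that the two have the same order
along every component of the special fibre. By proposition \ref{reciprocity}
and (\ref{sumTheta}), modulo $v$-primary torsion we have
\begin{equation}\label{slope}
\sum_{w\mid v}\lambda_w(h_{w,i})
 =\sum_{w\mid v}\lambda_w(h_{w,0})-i\,[k_0:\Q]\,\Theta_v(z)\,.
\end{equation}
We take $h_w=h_{w,i_v}$, with $i_v$ still to be determined. At the remaining
places of $S$ the choice of $h_w$ is arbitrary.

Let $p\in P$ be prime to $[k_0:\Q]$. Since $v_p\ne p$, equation (\ref{slope})
shows that the $p$-primary part of $\sum_{w\in S}\lambda_w(h_w)$ is injective
in the coordinate $i_{v_p}$. By lemma \ref{box} we can choose the $i_v$ so
that this sum has order divisible by all such $p$.

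\smallskip
\emph{Step 5: a global point.} The variety $\{(h,x)\in\cH\times U:h(x)=0\}$ is
an affine bundle over $U$. So it is geometrically integral, and it has degree
$d$ over $\cH$. The set of $h\in\cH(k_0)$ that are integral outside $S$ and
close to $h_w$ for all $w\in S$ contains a translate of a full lattice. Such a
set is not thin \cite[Chapters 9 and 13]{Serre}. It therefore contains an $h$
whose divisor of zeros is a single closed point $x$, with residue field $L$ of
degree $d$ and linearly disjoint from $k'$.

The classes $a_x$ and $b_x$ are trivial at all finite places of $L$. They are
trivial at the infinite places because they have odd order. By (\ref{CT}),
\[ \langle a_x,b_x\rangle_L=\sum_{w\in S}\lambda_w(h_w)\,, \]
so the order of $a_x$ is divisible by the required primes. Finally, the trace
of $a$ along $h:C\to\mathbb P^1$ lies in
$\HH^1(\mathbb P^1_{k_0},A)=\HH^1(k_0,A)$. Its value at $0$ is the
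corestriction of $a_x$, and its value at $\infty$ is $d\,a_o=0$.
\end{proof}

\section{Level raising}\label{raising}

Fix a newform $f=\sum a_nq^n$ of nonsquare level $N$. Let $A_f/\Q$ be the
associated abelian variety, chosen in its isogeny class so that the ring of
integers $\cO_f$ of the coefficient field acts on it. For a prime $\fp\mid p$
of $\cO_f$ write $\cO$ for the completion. Let $\rho_f:G_\Q\to\GL_2(\cO)$ be
the representation on the $\fp$-adic Tate module and $\bar\rho_f$ its
reduction. Implied constants in this section depend only on $N$.

\subsection{Results from the theory of modular forms}
There is a constant $p_0\ge5$ such that the following hold whenever $p>p_0$.
\begin{enumerate}
\item[(a)] We have $p\nmid N$, and $\bar\rho_f$ is absolutely irreducible of
conductor $N$.
\item[(b)] Let $R'$ be an Artinian local $\cO$-algebra with the same residue
field as $\cO$. A lift of $\bar\rho_f$ to $R'$ which has cyclotomic
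determinant, is unramified outside $Np$ and is finite flat at $p$ is
isomorphic to $\rho_f\otimes R'$.
\item[(c)] If $\ell\nmid Np$ is prime and $a_\ell\equiv\pm(\ell+1)\bmod\fp$,
then $\bar\rho_f$ arises from a newform of level $N\ell$.
\end{enumerate}
Statement (a) is standard. Statement (b) comes from the method of Wiles and
Taylor. By \cite[Theorem 0.2]{DFG}, outside a finite set of $\fp$ the adjoint
Selmer group of $f$, with no conditions at the primes dividing $N$, has length
equal to the valuation of a fixed nonzero congruence ideal. So it vanishes for
large $p$. The deformation problem in (b) then has trivial tangent space, and
its universal ring is $\cO$. Statement (c) is Ribet's theorem \cite{Ribet};
the level is exactly $N\ell$ because of (a).

Choose a prime $q$ with $\ord_q(N)=2i+1$ odd, and let $\ell\nmid6N$ be prime.
In the quaternion algebra over $\Q$ of discriminant $q\ell$, take an order of
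reduced discriminant $N\ell$ which is maximal at $\ell$ and Eichler away from
$q\ell$. At $q$ we take the sum of the unramified quadratic ring and $q^i$
times the maximal order. Let $X/\Q$ be the associated Shimura curve and $J$
its Jacobian. We use the following facts (see \cite{Carayol1,Gross,Zhang}).
\begin{enumerate}
\item[(d)] The curve $X$ is projective and geometrically connected, of genus
$g\asymp\ell$ for large $\ell$. It has a smooth projective model $\cX$ over
$\Z[1/6N\ell]$. For primes $u\nmid6N\ell$, the Hecke correspondence $T_u$ is
its own transpose and has good reduction outside $6N\ell u$.
\item[(e)] (Jacquet-Langlands.) The Jacobian $J$ is isogenous, compatibly with
the $T_u$, to a product of abelian varieties attached to newforms whose levels
divide $N\ell$ and are divisible by $\ell$. Every newform of level $N\ell$
occurs.
\end{enumerate}
In particular $f$ does not occur in $J$. This is the reason for using $X$ in
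place of $X_0(N\ell)$. Let $\cA_f$ be the abelian scheme over $\Z[1/6N\ell]$
extending $A_f$. The goal of this section is the following.

\begin{Proposition}\label{classes}
Suppose that $g\ge2$. Let $p>p_0$ be a prime dividing $\#A_f(\F_{\ell^2})$ but
not $\ell(\ell^2-1)(2g-2)$. There are classes $a\in\HH^1(\cX,\cA_f)$ and
$b\in\HH^1(\cX,\cA_f^\vee)$ of $p$-power order, a prime $v\ll\ell^6$ not
dividing $6N\ell p$, and a map $\alpha:X_v\to X_v$, equal to the identity or
to Frobenius, such that $\langle a,\alpha^*b\rangle_{\F_v(X)}\ne0$.
\end{Proposition}

\subsection{The Hecke algebra}
Let $p$ be as in the proposition. Since $\#A_f(\F_{\ell^2})$ is the norm of
$(\ell+1)^2-a_\ell^2$, we can choose $\fp\mid p$ satisfying the congruence in
(c). Consider the $\cO$-algebra generated by the $T_u$, $u\nmid6N\ell p$,
acting on $T_pJ\otimes_{\Z_p}\cO$, where $T_pJ$ is the Tate module. It is
reduced, and finite and free over $\cO$. By Chebotar\"ev's theorem it is
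unchanged if one more $T_u$ is omitted. By (c) and (e), the ideal
$\fm=(\fp,\,T_u-a_u)$ is maximal. Let $R$ and $M$ be the localizations at
$\fm$ of the algebra and of the module.

By Carayol \cite{Carayol2} there is a representation $\rho:G_\Q\to\GL_2(R)$
lifting $\bar\rho_f$, with cyclotomic determinant and unramified outside
$N\ell p$, in which Frobenius at $u$ has trace $T_u$. The map $R[G_\Q]\to
M_2(R)$ is onto by (a), and its kernel kills $M$ by (e). Hence
\[ M\simeq\rho\otimes_RM_0 \]
for a faithful $R$-module $M_0$. In particular $\rho$ embeds in a power of
$M$, so its finite quotients are finite flat at $p$.

\begin{Lemma}\label{principal}
The ideal $I\subset R$ generated by the $T_u-a_u$ is generated by a single
element $\nu$ which is not a zero divisor. Moreover, $\rho\bmod\nu$ is
isomorphic to $\rho_f\otimes R/\nu$.
\end{Lemma}

\begin{proof}
Let $\phi$ be a Frobenius element at $\ell$. Up to a common sign, the
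eigenvalues of $\bar\rho_f(\phi)$ are $\ell$ and $1$. They are distinct, so we
may assume that $\rho(\phi)$ is diagonal, with entries in this order.

Every newform in (e) has level exactly divisible by $\ell$, so inertia at
$\ell$ acts on its representation unipotently and nontrivially. The image of
inertia under $\rho$ is therefore topologically generated by a matrix $1+Y$
with $Y^2=0$ and $\rho(\phi)Y\rho(\phi)^{-1}=\ell Y$. As
$\ell^2\not\equiv1\bmod p$, only the upper right entry $\nu$ of $Y$ can be
nonzero. It is nonzero in every factor of $R[1/p]$, so it is not a zero
divisor. It lies in $\fm$ because $\bar\rho_f$ is unramified at $\ell$.

Now $\rho\bmod\nu$ is unramified at $\ell$. By (b) it is isomorphic to
$\rho_f\otimes R/\nu$, so $I\subset(\nu)$. Conversely, $\rho\bmod I$ and
$\rho_f\otimes R/I$ have the same traces, so they are isomorphic by
\cite{Carayol2}. The latter is unramified at $\ell$, so $\nu\in I$.
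\end{proof}

\begin{Lemma}\label{smallprime}
There is a prime $v\ll\ell^6$, not dividing $6N\ell p$, such that $T_v-a_v$
generates $I$. If $F$ is a Frobenius element at $v$, then $\bar\rho_f(F)$ is
not scalar.
\end{Lemma}

\begin{proof}
We use Sturm's bound in the following form \cite[Theorem 9.23]{Stein}. On cusp
forms of weight $2$ for $\Gamma_0(N')$, each Fourier coefficient is a
$\Z$-linear combination, independent of the form, of the coefficients of index
at most $B(N')=[\operatorname{SL}_2(\Z):\Gamma_0(N')]/6$.

Put $N_1=36N^3\ell^2$. If $p>B(N_1)$, set $Q=6N\ell$ and $N'=N_1$. Otherwise
set $Q=6N\ell p$ and $N'=N_1p^2$. In both cases $B(N')\ll\ell^6$, and every
$n\le B(N')$ which is prime to $Q$ is prime to $p$. For each newform $f'$
occurring in $R$, delete from $f'-f$ the coefficients whose index is not prime
to $Q$. The results are forms of level $N'$. Hence each $T_u-a_u$ is a
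$\Z$-linear combination of the elements $T_n-a_n\in R$ with $n\le B(N')$ prime
to $Q$. By the Hecke recursions, $I$ is generated by those with $n$ prime.
Since $I$ is principal and $R$ is local, one of them generates $I$.

In a suitable basis, $\rho(F)=(1+\nu Z)\rho_f(F)$ with $Z\in M_2(R)$.
Comparing determinants gives $\tr Z\in\fm$. Comparing traces shows that
$\tr(Z\rho_f(F))$ is a unit. So $\bar\rho_f(F)$ is not scalar.
\end{proof}

\subsection{Proof of proposition \ref{classes}}
Take $v$ and $F$ as in lemma \ref{smallprime}, and let $\kappa=\F_v(X)$. Since
$A_f$ is constant over $\kappa$, we have $\Sha(A_f/\kappa)=\HH^1(X_v,A_f)$
\cite{MilneConstant}. The module $A_f[\fp^\infty]$ has no higher cohomology
over $\F_v$. So the Hochschild-Serre and Kummer sequences give a surjection
\begin{equation}\label{constant}
\Hom_F(T_pJ,A_f[\fp^\infty])=\HH^1(X_v,A_f[\fp^\infty])
 \longrightarrow\Sha(A_f/\kappa)[\fp^\infty]
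\end{equation}
with divisible kernel. It commutes with $\cO$ and with the $T_u$ for $u\ne v$.
Pullback by the Frobenius of $X_v$ corresponds to composition with $F$.

The $\fm$-primary part of the left side is
$H=\Hom_{\cO[F]}(M,A_f[\fp^\infty])$. The operator $F^2-a_vF+v$ kills
$A_f[\fp^\infty]$ and acts on $M$ as $(T_v-a_v)F$. So every element of $H$
factors through $M/\nu M$. By lemma \ref{principal}, this is the finite Galois
module $\rho_f\otimes_\cO M_0/\nu M_0$. As $\bar\rho_f(F)$ is not scalar,
$\cO^2$ is free of rank one over $\Lambda=\cO[F]/(F^2-a_vF+v)$. Therefore
\[ H=\Lambda\otimes_\cO H_0=H_0\oplus H_0F\,,\qquad
   H_0=\Hom_\cO(M_0/\nu M_0,\,\cO[1/p]/\cO)\,. \]
The group $H_0$ is finite and nonzero. Its elements act as the identity on the
factor $\rho_f$, so they commute with all of $G_\Q$. By (a), the Galois module
$A_f^\vee[\fp^\infty]$ is isomorphic to $A_f[\fp^\infty]$. So there is a
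corresponding decomposition $H'=H'_0\oplus H'_0F$ for $A_f^\vee$.

Since $H$ and $H'$ are finite, (\ref{constant}) identifies them with the
$\fm$-primary parts of the two Tate-Shafarevich groups. The $T_u$ and the
elements of $\cO$ are self-adjoint for the Cassels-Tate pairing, by (d) and
functoriality. So the pairing between $H$ and $H'$ is perfect. Choose
$0\ne\varphi\in H_0$. Then there is $\varphi'\in H'_0$ such that
$\langle\varphi,\varphi'\rangle_\kappa$ or
$\langle\varphi,\varphi'F\rangle_\kappa$ is nonzero.

It remains to lift these two classes to $\cX$. For large $j$, the map
$\varphi$ is a homomorphism $J[p^j]\to A_f[p^j]$ defined over $\Q$. It extends
to the finite flat group schemes over $\Z[1/6N\ell]$. At the odd prime $p$
this is Raynaud's theorem \cite[Corollaire 3.3.6]{Raynaud}. Multiplication by
$p^j$ makes the relative Jacobian a torsor over itself under its
$p^j$-torsion. Push this torsor out to $\cA_f$ by $\varphi$. Then pull it back
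to $\cX$ along $x\mapsto(2g-2)x-K_X$, where $K_X$ is the canonical class. We
obtain $a\in\HH^1(\cX,\cA_f)$ whose restriction to $X_v$ is the image of
$\pm(2g-2)\varphi$ under (\ref{constant}). In the same way $\varphi'$ gives
$b$. Since $p\nmid 2g-2$, the proposition follows. \qed

\section{Proofs of the main theorems}

\begin{proof}[Proof of theorem \ref{modular}]
We may take $c$ larger than the degree of any fixed isogeny, so we may assume
that $A$ is a product of varieties $A_f$ as in section \ref{raising}. The same
curve $X$ serves for all the factors. Let $P$ be the set of primes
$p>c\log\ell$ which divide $\#A(\F_{\ell^2})$ but not
$e_0=\ell(\ell^2-1)(2g-2)$. If $P$ is empty, take $e=e_0$. Otherwise
$t=\#P\ll\log\ell$. For $c$ large, every $p\in P$ exceeds $t$ and the
constants $p_0$ of all the factors.

For each $p\in P$ apply proposition \ref{classes} to a suitable factor of $A$.
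Adding up the resulting classes gives $a$ and $b$ satisfying the hypotheses of
theorem \ref{specialization}, with $B\ll\ell^6$ and $g\ll\ell$. We obtain
$k_0$ and $d$, with $[k_0:\Q]$ and $d$ both $O(\ell^8\log^4\ell)$. Set
\[ e=e_0\,[k_0:\Q]\,d\ \ll\ \ell^{20}\log^8\ell\,. \]

Fix a finite Galois extension $k_1/\Q$ containing $k$, and an isogeny from $A$
to a power of $A'$ over $k_1$. We may assume that $c$ exceeds both of their
degrees, and that so do all primes dividing $n$. Put $k'=k_0k_1$. Apply
theorem \ref{specialization} $r$ times to get fields $L_1,\dots,L_r$, with
$L_i$ linearly disjoint from $k'L_1\cdots L_{i-1}$ over $k_0$. Let
$L=k'L_1\cdots L_r$. Its degree over $\Q$ divides $[k_1:\Q]e^r$.

Let $p\mid n$. Restriction from $L_i$ to $k'L_i$ is injective on $p$-torsion,
and so is the isogeny. Projecting to a suitable factor, we obtain
$\xi_i\in\Sha(A'/k'L_i)$ of order $p$ with trivial corestriction to $k'$.
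Restrict all the $\xi_j$ to $L$. By linear disjointness, corestriction from
$L$ to $k'L_i$ kills $\xi_j$ for $j\ne i$ and sends $\xi_i$ to
$d^{r-1}\xi_i\ne0$. So the $\xi_j$ are linearly independent in
$\Sha(A'/L)[p]$.
\end{proof}

For a CM elliptic curve, we can choose $A$ so that $\#A(\F_\ell)$ is as large
a power of $\ell$ as we like. Let $E$ have complex multiplication by an order
in the imaginary quadratic field $K$. Write $d_K$ for the discriminant of $K$
and $\Nm$ for the norm from $K$ to $\Q$.

\begin{Lemma}\label{CM}
Let $m\ge2$. There are an abelian variety $A$ as in theorem \ref{modular},
geometrically isogenous to a power of $E$, a positive integer $u$, and
$\pi_0\in\cO_K$ prime to $u$, with the following property. If
$\pi\equiv\pi_0\bmod u$ has prime norm $\ell$, then
$\Nm(1+\pi+\dots+\pi^{m-1})$ divides $\#A(\F_\ell)$.
\end{Lemma}

\begin{proof}
A Hecke character $\psi$ of $K$ of infinity type $(1,0)$ and conductor
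$\mathfrak f$ has a theta series of weight $2$ and level $|d_K|\Nm\mathfrak
f$. By Shimura \cite{Shimura}, the associated abelian variety is geometrically
isogenous to a power of $E$.

We first choose $\psi$ so that its theta series has trivial character and
nonsquare level $N_0$. For $d_K=-3,-4$ we use the elliptic curves of conductor
$27$ and $32$. In the other cases, extend the quadratic character of $K$ from
$(\Z/d_K)^\times$ to a character $\eta$ of $(\cO_K/d_K)^\times$. Then extend
$(x)\mapsto\eta(x)x$ to all ideals prime to $d_K$. The resulting theta series
has trivial character, and this is preserved under twisting by ring class
characters. Some prime $q$ divides $d_K$ to an odd power. Twisting by a ring
class character of conductor $q^j$, with $j$ large, gives
$\ord_q(N_0)=\ord_q(d_K)+2j$, which is odd.

Next choose a prime $q_1\nmid N_0$, split in $K$, with $q_1\equiv1\bmod12m$.
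The principal ideals give a cyclic subgroup
$(\cO_K/q_1)^\times/\cO_K^\times(\Z/q_1)^\times$ of the ring class group of
conductor $q_1$, and its order is divisible by $m$. Let $\chi$ be a character
of the ring class group whose restriction to this subgroup has order $m$. For
$0<j<m$, the theta series $f_j$ of $\psi\chi^j$ is a newform of level
$N=N_0q_1^2$. Put $A=\prod_jA_{f_j}$ and $u=N_0q_1$. Choose $\pi_0\equiv1\bmod
N_0$ such that $\zeta=\chi((\pi_0))$ has order $m$.

For $\pi$ as in the statement we have $\psi((\pi))=\pi$, so
\[ \ell+1-a_\ell(f_j)=(1-\zeta^j\pi)(1-\zeta^{-j}\bar\pi)\,. \]
This algebraic integer divides its norm $\#A_{f_j}(\F_\ell)$. Now take the
product over $j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{squarefree}]
Choose $s$ with $\varepsilon(s/4-21)>21r$. Apply lemma \ref{CM} with $m=2^s$,
and let $c$ be the constant of theorem \ref{modular} for $A$ and $A'=E$. By
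the prime ideal theorem for ray classes, there are $\gg x/\log x$ elements
$\pi\equiv\pi_0\bmod u$ of prime norm $\ell\in(x/2,x]$. For each of them,
$\#A(\F_{\ell^2})$ is divisible by the integers
\[ n_i(\pi)=\Nm(1+\pi^{2^i})\,,\qquad 0\le i<s\,. \]
Let $n_i'(\pi)$ be the product of the primes $p>c\log x$ dividing $n_i(\pi)$.

We claim that only $x^{1/2+o(1)}$ of these $\pi$ have $n_i'(\pi)\le x^{1/2}$
for some $i$. For fixed $D$ and $\sigma>0$, and any $Q\le x^D$, the number of
integers up to $x^D$ composed of primes dividing $Q$ is at most
\[ x^{D\sigma}\prod_{p\mid Q}(1-p^{-\sigma})^{-1}\ll_\sigma x^{2D\sigma}\,. \]
As $\sigma$ is arbitrary, this number is $x^{o(1)}$. The product of the primes
up to $c\log x$ is $x^{O(1)}$. So each value of $n_i'(\pi)$ allows only
$x^{o(1)}$ values of $n_i(\pi)$. By the divisor bound, each of these comes
from $x^{o(1)}$ elements $\pi$. This proves the claim.

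For large $x$ we can thus choose $\pi$ with $n_i'(\pi)>x^{1/2}$ for all $i$.
The elements $1+\pi^{2^i}$ are pairwise coprime away from $2$, so an odd
rational prime divides at most two of the $n_i(\pi)$. The squarefree integer
$n$ in theorem \ref{modular} therefore satisfies $n\ge x^{s/4}/e\gg
x^{s/4-21}$, while $[L:k]\ll x^{21r}$. Let $x$ tend to infinity.
\end{proof}

\begin{proof}[Proof of theorem \ref{primes}]
Choose a prime $m>22$, not dividing $d_K$, with $\varepsilon(m-1)>21r$, and
apply lemma \ref{CM}. After refining the congruence class, we may assume that
$u$ is divisible by all primes up to $2m$, that $\pi_0$ is still prime to $u$,
and that $\pi_0\notin\Z$. Let $\Phi_m$ be the $m$-th cyclotomic polynomial and
put
\[ G_1(x)=\Nm(\pi_0+ux)\,,\qquad G_2(x)=\Nm\,\Phi_m(\pi_0+ux)\,. \]
The polynomials $\pi_0+ux$ and $\Phi_m(\pi_0+ux)$ are irreducible over $K$.
Their two leading coefficients show that neither is proportional to its
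conjugate. So $G_1$ and $G_2$ are irreducible over $\Q$.

Let $\gamma$ be the largest divisor of $G_2(0)$ composed of primes dividing
$u$. Replacing $u$ by a high power, we may assume that $G_2/\gamma\in\Z[x]$
and that all values of $G_1G_2/\gamma$ are prime to $u$. A prime not dividing
$u$ exceeds the degree $2m$ of this product and does not divide its leading
coefficient. So there is no fixed prime divisor.

By hypothesis H there are infinitely many $x$ for which $\ell=G_1(x)$ and
$p=G_2(x)/\gamma$ are both prime. Then $p$ divides $\#A(\F_{\ell^2})$ and
$p\asymp\ell^{m-1}$. For large $x$ we have $p>e$, so $p$ divides the integer
$n$ of theorem \ref{modular}. Finally
$[L:k]\ll\ell^{21r}\ll p^{21r/(m-1)}$, which is at most $p^\varepsilon$ for
large $x$.
\end{proof}

\section{Examples}

Let $E/\Q$ be the curve $y^2=x^3-x$, so that $K=\Q(i)$ and $N_0=32$, and take
$m=43$. In the proof of lemma \ref{CM} we may use $q_1=173$, since the cyclic
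group appearing there has order $86$. The level is then $N=32\cdot173^2$.
Suppose that $\pi\equiv1\bmod32$ has prime norm $\ell\ne173$, and that
$\pi/\bar\pi$ is not a $43$rd power modulo a prime above $173$. Then
\[ \Nm\,\Phi_{43}(\pi)=\#E(\F_{\ell^{43}})/\#E(\F_\ell)\asymp\ell^{42}\,. \]
For large $\ell$, every prime factor $p>c\ell^{21}$ of this number is the
order of an element of $\Sha(E/L)$, for a field $L$ of degree $O(\ell^{21})$.
When the number is a bounded multiple of $p$, the degree is $O(p^{1/2})$. A
larger prime $m$ gives the exponent $21/(m-1)$ in the same way. We have made
no attempt to optimize the constant $21$.

Complex multiplication is not needed in theorem \ref{modular}. It applies, for
instance, to $A=A'=J_0(N)$ with $N$ prime. There $\#A(\F_{\ell^2})$ has size
$\ell^{2\dim A}$, which is much larger than $\ell^{21}$ once $N$ is large. For
a single elliptic curve without complex multiplication, the primes supplied by
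level raising are only $O(\ell)$, and our method does not improve on
\cite{ClSh}. We do not know whether theorem \ref{squarefree} holds for such
curves.

\end{document}
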